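\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{anysize}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{A fixed point proof of the waist theorem for coloring the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Karasev and Matdinov that every coloring of the $n^d$ cells of a $d$-dimensional grid in $m+1$ colors has a monochromatic connected component with at least $f(d,m)n^{d-m}$ cells. It uses only Brouwer's fixed point theorem and the local lemma. A variation of the argument shows that the coefficient can be taken independent of $d$.
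\end{abstract}

\maketitle

\section{Introduction}

It takes $d+1$ colors to paint a $d$-dimensional cube so that all monochromatic pieces are tiny. With fewer colors some piece has to be large, and one may ask how large:

\begin{ques}
Cut $Q=[0,n]^d$ into $n^d$ closed unit cubes, called \emph{small cubes}, and give each of them one of $m+1$ colors. How many small cubes must the largest monochromatic connected component contain?
\end{ques}

Two small cubes count as adjacent whenever they have a common point. The HEX lemma~\cite{gale} gives the lower bound $n$ for $m=d-1$. Matou\v{s}ek and P\v{r}\'{\i}v\v{e}tiv\'{y}~\cite{matpri} obtained $n^{d-1}-d^2n^{d-2}$ for $m=1$ and conjectured that the order of magnitude is $n^{d-m}$ in general. The problem was also raised by Kanel-Belov, and it was solved independently in~\cite{kar} and~\cite{matd}:

\begin{thm}[Karasev, Matdinov]
\label{cube-color}
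For all integers $0\le m<d$ there is $f(d,m)>0$ with the following property. For every $n\ge 1$, every coloring of the small cubes of $Q$ in $m+1$ colors has a monochromatic connected component with at least
$$
f(d,m)\,n^{d-m}
$$
small cubes.
\end{thm}

Both known proofs attach a chain or a cochain to every tuple of components, establish a filling inequality in the cube, and apply it in a descending induction on the dimension, in the spirit of Gromov~\cite{grom2010}.

The proof given here needs no chains, filling inequalities or general position. We send every component to its own random point of $Q$ and smooth the resulting step function. By Brouwer's theorem the smoothed map has a fixed point. But a fixed point near a given place has probability $O(n^{m-d})$, so if all components were small, the local lemma would produce a map with no fixed point at all. The only result used without proof is Brouwer's theorem: \emph{every continuous map of a cube to itself has a fixed point}.

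\begin{rem}
\label{multiplicity}
As in~\cite{kar,matd}, the total number of colors does not matter. Our proofs use only that no point of $Q$ belongs to small cubes of more than $m+1$ colors.
\end{rem}

The coefficient obtained in~\cite{kar} for large $n$ is $\left((m+1)!\binom dm4^m\right)^{-1}$, and that paper asks for an estimate independent of $d$. Our short proof gives a poorer coefficient, see~(\ref{explicit-f}). A more careful choice of the random map provides the estimate asked for:

\begin{thm}
\label{dim-free}
Theorem~\ref{cube-color} holds with $f(d,m)=\left(8\cdot 3^m(m+1)^{m+2}\right)^{-1}$.
\end{thm}

This is shown in Section~\ref{dim-free-sec}, which is not needed for the proof of Theorem~\ref{cube-color}.

Theorem~\ref{cube-color} is a discrete relative of Gromov's waist theorem~\cite{grom2003}; a continuous version for maps from the cube to polyhedra is proved by the filling technique in~\cite[Section~7]{ahk}. The ingredients of our argument are old. Passing to the nerve of a covering and mapping the nerve back to the ambient space is a classical device of dimension theory, and Gale~\cite{gale} derived the HEX lemma from Brouwer's theorem. A recent waist inequality of Huo, Ouyang, Shi, and Tsukamoto~\cite{host} also rests on an avoidance statement, proved there by Morse theory, but its exponent is smaller than the expected dimension of a fiber. We have not found the local lemma applied to these questions before.

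\section{Avoiding local events}

We use the following standard form of the local lemma of Erd\H{o}s and Lov\'asz~\cite{erdlov}. For completeness we include a proof, which follows the counting argument of Rosenfeld~\cite{ros} and Wanless and Wood~\cite{wanwood}.

\begin{lem}
\label{local}
Let $y_i$, $i\in I$, be finitely many independent random variables. Consider finitely many events, each event $A$ being determined by the variables with indices in a set $I_A$, where $1\le |I_A|\le k$. If
$$
\sum_{A\,:\,i\in I_A}\Pr(A)\le\frac1{4k}\qquad\text{for every } i\in I,
$$
then with positive probability none of the events occurs.
\end{lem}

\begin{proof}
Let $q(S)$ be the probability that no event $A$ with $I_A\subseteq S$ occurs, and put $\theta=1-\frac1{2k}$, so that $\theta^{k-1}\ge\frac12$. Since $q(\emptyset)=1$, it suffices to show that $q(S)\ge\theta\, q(S\setminus\{i\})$ whenever $i\in S\subseteq I$. Use induction on $|S|$. If $i\in I_A\subseteq S$, then $A$ is independent of the variables with indices in $S\setminus I_A$, and at most $k-1$ applications of the inductive assumption give $q(S\setminus I_A)\le 2q(S\setminus\{i\})$. Hence
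\[
q(S\setminus\{i\})-q(S)\le\sum_{A\,:\,i\in I_A\subseteq S}\Pr(A)\,q(S\setminus I_A)\le\frac1{2k}\,q(S\setminus\{i\}).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{cube-color}}
\label{proof-sec}

Let $\CC$ be the set of monochromatic components, and let $|C|$ be the number of small cubes in $C\in\CC$. Call the integer points of $Q$ \emph{nodes}. The small cubes containing a node $v$ are pairwise adjacent, so those of the same color lie in the same component. Thus the set $\CC_v$ of components containing $v$ has at most $m+1$ elements.

Choose independent uniformly distributed points $y_C\in Q$, one for each $C\in\CC$. For a node $v$ let $A_v$ be the event that
$$
\conv\{y_C : C\in\CC_v\}\quad\text{meets}\quad v+[-\tfrac12,\tfrac12]^d .
$$

\begin{lem}
\label{always}
For every choice of the points $y_C$, some $A_v$ occurs.
\end{lem}

\begin{proof}
Take the step function equal to $y_C$ on the interior of each component $C$, and let $F(x)$ be its mean value over the box $Q\cap(x+[-\frac12,\frac12]^d)$. The map $F:Q\to Q$ is continuous, so it has a fixed point $x$. Choose a node $v$ with $x\in v+[-\frac12,\frac12]^d$. The box around $x$ is covered by the small cubes containing $v$, and therefore $x=F(x)\in\conv\{y_C : C\in\CC_v\}$.
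\end{proof}

\begin{lem}
\label{rare}
Every $A_v$ has probability at most $p=d^{d/2}(m+1)^{d-m+1}n^{m-d}$.
\end{lem}

\begin{proof}
Suppose a convex combination $x=\sum_{C\in\CC_v}\lambda_Cy_C$ lies in $v+[-\frac12,\frac12]^d$. Some coefficient $\lambda_D$ is at least $\frac1{m+1}$, and
$$
y_D=\frac1{\lambda_D}\Bigl(v-\sum_{C\ne D}\lambda_Cy_C\Bigr)+\frac{x-v}{\lambda_D}.
$$
So $y_D$ is within Euclidean distance $r=(m+1)\sqrt d/2$ of the affine hull of $v$ and the points $y_C$ with $C\in\CC_v\setminus\{D\}$.

Fix $D$ and these other points. Their affine hull with $v$ lies in some $m$-dimensional plane. The part of $Q$ within distance $r$ of that plane fits in a rectangular box with $m$ sides of length $n\sqrt d$ (the diameter of $Q$) and $d-m$ sides of length $2r$. Hence $y_D$ falls there with probability at most $(n\sqrt d)^m(2r)^{d-m}n^{-d}=p/(m+1)$. There are at most $m+1$ choices of $D$.
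\end{proof}

Each $A_v$ is determined by at most $m+1$ of the points $y_C$. The point $y_C$ is involved in at most $2^d|C|$ events, one for each node of $C$. By Lemma~\ref{always} the events cannot all be avoided, so Lemmas~\ref{local} and~\ref{rare} give a component $C$ with $2^d|C|\,p>\frac1{4(m+1)}$. This proves the theorem with
\begin{equation}
\label{explicit-f}
f(d,m)=\left(2^{d+2}\,d^{d/2}\,(m+1)^{d-m+2}\right)^{-1}.
\end{equation}

\section{Proof of Theorem~\ref{dim-free}}
\label{dim-free-sec}

To remove the dependence on $d$ we interpolate between the random points in a way that preserves the uniform distribution, and we look for the fixed point in the space of coefficients instead of $Q$.

For $x\in Q$ let $c(x)\in\CC$ be the component of the small cube whose upper corner has coordinates $\max\{1,\lceil x_j\rceil\}$. If a set has $\ell_\infty$-diameter at most $1$, then the small cubes assigned to its points share a node. So $c$ takes at most $m+1$ values on such a set.

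Put $L=(m+1)n$, and let $P$ be the set of vectors $a\in[0,L]^{\CC}$ with at most $m+1$ nonzero coordinates. It is a union of faces of the integer grid, which we call \emph{cells}; they have dimension at most $m+1$. The cube $[0,L]^{\CC}$ retracts onto $P$: subtract the $(m+2)$-th largest coordinate (zero if there is none) from all coordinates, and replace negative results by zero. So by Brouwer's theorem every continuous map $P\to P$ has a fixed point.

This time choose the points $y_C$ independently and uniformly in $[-n,n]^d$. Let $\rho:\mathbb R^d\to Q$ replace every coordinate by its distance to $2n\mathbb Z$, and put
$$
g(a)=\rho\Bigl(\frac1L\sum_{C\in\CC}a_Cy_C\Bigr),\qquad a\in P.
$$
Give every integer point $b\in P$ the label $\ell(b)=c(g(b))$, and denote by $\ell(\tau)$ the set of labels of the vertices of a cell $\tau$. The labels have two properties:

\begin{itemize}
\item[(i)] $|\ell(\tau)|\le m+1$ for every cell $\tau$. Indeed, $\rho$ does not increase $\ell_\infty$-distances, so $g(\tau)$ has $\ell_\infty$-diameter at most $(m+1)n/L=1$.

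\item[(ii)] If some coordinate $b_D$ equals $L$, then $\Pr(\ell(b)=C)=|C|\,n^{-d}$ for every $C\in\CC$. Indeed, once all points other than $y_D$ are fixed, the argument of $\rho$ is uniform in a translate of $[-n,n]^d$, and so $g(b)$ is uniform in $Q$.
\end{itemize}

For $\sigma\subseteq\CC$ with $1\le|\sigma|\le m+1$, let $T_\sigma$ be the set of cells whose relative interior points have support $\sigma$ and have a coordinate equal to $L$. Let $B_\sigma$ be the event that $\ell(\tau)=\sigma$ for some $\tau\in T_\sigma$. It is determined by the points $y_C$ with $C\in\sigma$.

\begin{lem}
\label{always2}
For every choice of the points $y_C$, some $B_\sigma$ occurs.
\end{lem}

\begin{proof}
Send every integer point $b\in P$ to the basis vector $e_{\ell(b)}\in\mathbb R^{\CC}$, and extend multilinearly over the cells to a continuous map $\varphi$. On the relative interior of a cell $\tau$ the vector $\varphi(a)$ is nonnegative and has support exactly $\ell(\tau)$. By (i), the map $a\mapsto L\varphi(a)/\|\varphi(a)\|_\infty$ takes $P$ to itself. If $\tau$ contains a fixed point of this map in its relative interior, then $\tau\in T_{\ell(\tau)}$.
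\end{proof}

\begin{lem}
\label{rare2}
For every $C\in\CC$ we have $\sum_{\sigma\ni C}\Pr(B_\sigma)\le 2(m+1)(3L)^m|C|\,n^{-d}$.
\end{lem}

\begin{proof}
Fix a set $\sigma_0\subseteq\CC$ of size $k$, where $1\le k\le m+1$. For any other set $\sigma$ of size $k$, renaming the coordinates identifies $T_\sigma$ with $T_{\sigma_0}$. Since the points $y_D$ are independent and identically distributed, the label sets of corresponding cells have the same distribution. Therefore
$$
\sum_{\substack{\sigma\ni C\\|\sigma|=k}}\Pr(B_\sigma)
\le\sum_{\tau\in T_{\sigma_0}}\ \sum_{\substack{\sigma\ni C\\|\sigma|=k}}\Pr(\ell(\tau)=\sigma)
\le\sum_{\tau\in T_{\sigma_0}}\Pr(C\in\ell(\tau)).
$$
By (ii), the last sum is at most $|C|\,n^{-d}$ times the number of pairs formed by a cell of $T_{\sigma_0}$ and one of its vertices. There are at most $k(3L)^{k-1}$ such pairs: we choose a coordinate that equals $L$ on the cell, and in each of the other $k-1$ coordinates we choose either one of the points $1,\ldots,L$, or one of the $L$ unit segments together with one of its two ends. Finally, $\sum_{k=1}^{m+1}k(3L)^{k-1}\le 2(m+1)(3L)^m$.
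\end{proof}

Lemmas~\ref{local}, \ref{always2}, and~\ref{rare2} now give a component $C$ with
$$
2(m+1)(3L)^m|C|\,n^{-d}>\frac1{4(m+1)}.
$$
Substituting $L=(m+1)n$ we obtain Theorem~\ref{dim-free}.

\end{document}
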